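\documentclass[11pt, letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\edim}{edim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the Schwede--Tucker bound]{A short proof of the Schwede--Tucker bound for compatibly split subvarieties, prime $F$-ideals, and log canonical centers}
\author{Claude}
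\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13H05, 14B05}

\begin{abstract}
Let $(R,\m)$ be an excellent local ring of embedding dimension $n$. Schwede and Tucker proved that a family of primes of $R$ whose finite intersections are closed under sums has at most $\binom{n}{d}$ members of dimension $d$. We give a short proof of their theorem, including its version for ideals that are not prime. We add up those intersections of members of the family that lie in $\m^2$. The sum is a radical ideal other than $\m$, so it vanishes along a curve, and sorting the family by that curve gives Pascal's rule. The argument needs only that sums of intersections be radical.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof of a theorem of Schwede and Tucker \cite{ST} that limits how many subvarieties can pass through a point when their unions always meet in reduced schemes. The theorem applies to the following objects:
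\begin{itemize}
\item the subvarieties compatible with a fixed Frobenius splitting;
\item the prime $F$-ideals of an $F$-finite $F$-split local ring;
\item the log canonical centers of a log canonical pair.
\end{itemize}
We prove it in the following form. Call a set of ideals a \emph{radical system} if every sum of finite intersections of its members is a radical ideal.

\medskip
\noindent{\bf Theorem \ref{ThmMain}.}
{\it Let $(R,\m)$ be an excellent local ring of embedding dimension at most $n$. Let $\sQ$ be a radical system of ideals of pure dimension $d$, no two of which share a minimal prime. Then $|\sQ| \leq \binom{n}{d}$.}
\medskip

\noindent
The $d$-dimensional members of an intersection compatible system in the sense of \cite{ST} satisfy these hypotheses, whether or not they are prime. We therefore recover \cite[Theorem 4.2]{ST} in full; see Corollary \ref{CorST}.

We take from \cite{ST} the plan of the induction. One chooses a prime $P \neq \m$, counts the members inside $P$ by localizing, and counts the others in a quotient of smaller embedding dimension. The whole difficulty is to find a $P$ for which that quotient exists. Schwede and Tucker look inside the system, and take $P$ minimal over a maximal member $Y$ of $\sQ \setminus \{\m\}$. Accordingly, they carry the members of all dimensions through a double induction, treat the case $\m \notin \sQ$ separately, prove an inequality of embedding dimensions for two ideals with sum $\m$, and determine the sum of $Y$ with an intersection of other members. They also move the whole system to a complete regular ring, which is why they develop pseudo-prime systems and their permanence properties \cite[Propositions 2.4 and 3.6]{ST}.

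The new step here is the choice of $P$. The obstruction to lowering the embedding dimension is an intersection of members that lies in $\m^2$. \emph{The sum of all these obstructions is a radical ideal inside $\m^2$, so a single prime $P \neq \m$ contains all of them.} The members outside $P$ then meet no obstruction. None of the steps listed above is needed. The system is never completed, and a family of primes remains a family of primes throughout. The one auxiliary result is the classical fact that embedding dimension drops under localization, whose short proof we include.

We know of no other proof of the general theorem, but the three special cases have been approached in other ways. In characteristic $p$, finiteness was proved in \cite{Sharp}, \cite{EH}, \cite{Schwede} and \cite{KM}. Huneke and Watanabe \cite{HW} bounded the multiplicity of a $d$-dimensional $F$-pure local ring by $\binom{n}{d}$, and noted that this reproves the count of $F$-pure centers. In characteristic zero, Helmke \cite{Helmke} had already obtained this multiplicity bound for unions of $d$-dimensional log canonical centers on a smooth variety. Park \cite{Park} proved it for Du Bois singularities, which include all unions of log canonical centers by \cite{KK}. These results say more in their own settings, using Frobenius or resolution of singularities. No such multiplicity bound holds in the setting of Theorem \ref{ThmMain}, since any one prime, however singular, forms a radical system.

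The proof is contained in Sections \ref{SecRadical} and \ref{SecMain}. For completeness, Sections \ref{SecF} and \ref{SecLC} derive the three applications, along the lines of \cite{ST}.

\section{Radical systems of ideals}
\label{SecRadical}

Rings are commutative and Noetherian. For a local ring $(R,\m)$ we write $\edim R = \dim_{R/\m} \m/\m^2$. If $I \subseteq \m$ and $I \not\subseteq \m^2$, then $\edim R/I < \edim R$. The \emph{dimension} of an ideal $Q$ is $\dim R/Q$. A proper ideal has \emph{pure dimension $d$} if each of its minimal primes has dimension $d$.

\begin{definition}
A set $\sQ$ of ideals is a \emph{radical system} if the ideal
\[
\Big(\bigcap_{Q \in \alpha_1} Q\Big) + \cdots + \Big(\bigcap_{Q \in \alpha_r} Q\Big)
\]
is radical for all $r \geq 1$ and all nonempty finite subsets $\alpha_1, \ldots, \alpha_r$ of $\sQ$.
\end{definition}

\begin{remark}
\label{RemStable}
A subset of a radical system is a radical system. So is its extension to a localization, and so is its image modulo an ideal contained in every member. Indeed, both operations commute with finite sums and intersections of the ideals concerned, and both preserve radical ideals.
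\end{remark}

\begin{example}[The systems of Schwede and Tucker]
\label{ExST}
In \cite[Definitions 2.1 and 3.1]{ST}, a set $\sQ$ of ideals in a local ring is called an \emph{intersection compatible system} when:
\begin{enumerate}
\item each member is a proper radical ideal of pure dimension;
\item for $Q, Q' \in \sQ$, we have $Q \subseteq Q'$ as soon as a minimal prime of $Q$ lies in a minimal prime of $Q'$;
\item a sum of finite intersections of members is again a finite intersection of members.
\end{enumerate}
For a set of primes, (1) and (2) are automatic. By (1) and (3), such a set is a radical system. By (2), applied in both directions, two members with a common minimal prime are equal.
\end{example}

\begin{example}[{Coordinate subspaces, \cite[Example 3.3]{ST}}]
\label{ExCoord}
In $k[[x_1,\ldots,x_n]]$, take the $2^n$ primes generated by sets of variables. Their intersections are the proper ideals generated by squarefree monomials, and these are closed under sums. This intersection compatible system has exactly $\binom{n}{d}$ members of dimension $d$.
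\end{example}

\begin{example}[{Three lines, compare \cite[Example 3.4]{ST}}]
The primes $(x)$, $(y)$, $(x+y)$ of $k[[x,y]]$ do not form a radical system, because their pairwise intersections add up to $\m^2$. This is the kind of failure that the proof below exploits.
\end{example}

\section{The main result}
\label{SecMain}

We begin with a weak form of Lech's semicontinuity theorem for embedding dimension \cite{Lech}. As in \cite{ST}, the control comes from a regular presentation of the completion.

\begin{lemma}
\label{LemEdim}
If $(R,\m)$ is an excellent local ring and $P \neq \m$ is prime, then $\edim R_P < \edim R$.
\end{lemma}

\begin{proof}
Let $P'$ be a minimal prime of $P\hat R$ and put $B = \hat R_{P'}$. By going-down, $P' \cap R = P$, so $P'$ is not maximal. By Cohen's structure theorem, $\hat R$ is a quotient of a regular local ring of dimension $\edim R$. The localizations of that ring at nonmaximal primes are regular of smaller dimension \cite[Theorem 19.3]{Mat}, and $B$ is a quotient of one of them. Hence $\edim B < \edim R$.

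The ring $B/PB$ is a zero-dimensional localization of the formal fiber over $P$. That fiber is regular because $R$ is excellent, so $B/PB$ is a field. Flatness gives $PB/P^2B \cong (PR_P/P^2R_P) \otimes_{R_P/PR_P} B/PB$, and so $\edim R_P = \edim B$.
\end{proof}

\begin{theorem}
\label{ThmMain}
Let $(R,\m)$ be an excellent local ring of embedding dimension at most $n$. Let $\sQ$ be a radical system of ideals of pure dimension $d$, no two of which share a minimal prime. Then $|\sQ| \leq \binom{n}{d}$.
\end{theorem}

\begin{proof}
It suffices to bound the finite subsets of $\sQ$, so assume that $\sQ$ is finite and nonempty. Then $d \leq \dim R \leq n$. If $d = 0$, then $\sQ = \{\m\}$ and the bound holds. This covers $n = 0$, so we let $d \geq 1$ and use induction on $n$.

Let $J$ be the sum of all those intersections of members of $\sQ$ that are contained in $\m^2$. If there are none, then $J = 0$. Otherwise $J$ is radical, and $J \subseteq \m^2 \neq \m$. In both cases $\dim R/J \geq 1$, so we may choose a prime $P \supseteq J$ with $\dim R/P = 1$.

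First consider the members $Q \subseteq P$. The minimal primes of $QR_P$ are the ideals $\q R_P$ with $\q \subseteq P$ minimal over $Q$, and these have dimension $d-1$ because $R$ is catenary. So the ideals $QR_P$ have pure dimension $d-1$ and no two share a minimal prime; in particular, they are distinct. They form a radical system by Remark \ref{RemStable}, and $\edim R_P \leq n-1$ by Lemma \ref{LemEdim}. By induction, there are at most $\binom{n-1}{d-1}$ of them.

Now let $I$ be the intersection of the remaining members, if there are any. Since $P$ is prime, $I \not\subseteq P$. Hence $I \not\subseteq J$, and therefore $I \not\subseteq \m^2$ by the definition of $J$. Thus $\edim R/I \leq n-1$. The images of the remaining members in $R/I$ again satisfy the hypotheses, with the same $d$, so by induction there are at most $\binom{n-1}{d}$ of them. Altogether,
\[
|\sQ| \leq \binom{n-1}{d-1} + \binom{n-1}{d} = \binom{n}{d}. \qedhere
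\]
\end{proof}

\begin{corollary}[{\cite[Theorem 4.2 and Corollary 4.3]{ST}}]
\label{CorST}
An intersection compatible system in an excellent local ring of embedding dimension $n$ has at most $\binom{n}{d}$ members of dimension $d$, and hence at most $2^n$ members. These bounds are attained for all $n$ and $d$.
\end{corollary}

\begin{proof}
By Example \ref{ExST}, Theorem \ref{ThmMain} applies to the members of dimension $d$. Equality holds in Example \ref{ExCoord}.
\end{proof}

\begin{remark}
Theorem \ref{ThmMain} remains true with ``catenary'' in place of ``excellent.'' Lech \cite{Lech} proved that $\edim A \leq \edim B$ for every flat local homomorphism $A \to B$ of Noetherian local rings; see also \cite[Section 3]{Ma}. Using this instead of the second paragraph of the proof of Lemma \ref{LemEdim} gives the lemma for all Noetherian local rings. The proof of the theorem is then unchanged.
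\end{remark}

\section{Frobenius splittings and $F$-ideals}
\label{SecF}

In this section we work in characteristic $p > 0$ and fix $q = p^e$ with $e \geq 1$. A ring is \emph{$F$-finite} if its Frobenius endomorphism is finite. We view an $R$-linear map $\theta : F^e_* R \to R$ as an additive map $R \to R$ with $\theta(r^q s) = r\theta(s)$. It is a \emph{splitting} if $\theta(1) = 1$, and $R$ is \emph{$F$-split} if a splitting exists. An ideal $I$ is \emph{compatible} with $\theta$ if $\theta(I) \subseteq I$. The same terms apply to schemes and their closed subschemes.

\begin{proposition}[{\cite[Proposition 5.3]{ST}}]
\label{PropLocal}
Let $R$ be an $F$-finite local ring with $\edim R = n$, and let $\theta : F^e_* R \to R$ be $R$-linear and surjective. Then at most $\binom{n}{d}$ primes of dimension $d$ are compatible with $\theta$.
\end{proposition}

\begin{proof}
Choose $u$ with $\theta(u) = 1$. If $I$ is compatible and $f^q \in I$, then $f = \theta(f^q u) \in I$, so $I$ is radical. Sums and intersections of compatible ideals are compatible, so the compatible ideals form a radical system. The ring $R$ is excellent by \cite{Kunz}, and Theorem \ref{ThmMain} applies.
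\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{ST}}]
Let $X$ be a projective variety over an $F$-finite field, with a splitting $\theta : F^e_* \O_X \to \O_X$ and an ample line bundle $\sL$. Let $n$ be the embedding dimension of $S = \bigoplus_{m \geq 0} H^0(X,\sL^m)$ at the irrelevant ideal $S_+$. Then at most $\binom{n}{d+1}$ irreducible closed subschemes of dimension $d$ are compatible with $\theta$.
\end{theorem}

\begin{proof}
Twisting $\theta$ by $\sL^m$ gives maps $S_{qm} \to S_m$. Extended by zero in degrees not divisible by $q$, they define a splitting $\theta_S$ of the $F$-finite ring $S$. A compatible subscheme $Z$ is reduced, as in the preceding proof. If $Z$ is irreducible of dimension $d$, then $\bigoplus_m H^0(X, \I_Z \otimes \sL^m)$ is a homogeneous prime of dimension $d+1$ which determines $Z$ and is compatible with $\theta_S$. Apply Proposition \ref{PropLocal} to the localization of $S$ at $S_+$.
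\end{proof}

An \emph{$F$-ideal} of a local ring $(R,\m)$ is the annihilator of a submodule $N \subseteq H^{\dim R}_\m(R)$ that is stable under the natural action of $F^e$.

\begin{theorem}[{\cite[Theorem 5.10]{ST}}]
An $F$-finite $F$-split local ring of embedding dimension $n$ has at most $\binom{n}{d}$ prime $F$-ideals of dimension $d$.
\end{theorem}

\begin{proof}
By Proposition \ref{PropLocal}, it is enough to check that $F$-ideals are compatible with a splitting $\theta$, as in \cite{EH}. Let $r$ annihilate a stable submodule $N$. Multiplication by $\theta(r)$ on $R$ factors as $s \mapsto s^q \mapsto rs^q \mapsto \theta(rs^q)$. On local cohomology, the first two maps send $\eta \in N$ to $rF^e(\eta) = 0$. Hence $\theta(r)$ annihilates $N$.
\end{proof}

\section{Log canonical centers}
\label{SecLC}

Let $(X,\Delta)$ be a log canonical pair over an algebraically closed field of characteristic zero, with $\Delta$ an effective $\mathbb{Q}$-divisor. A \emph{log canonical center} is the image in $X$ of a prime divisor over $X$ with discrepancy $-1$. We use the following known facts.
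\begin{itemize}
\item[(a)] There are finitely many centers, and the set-theoretic intersection of two centers is a union of centers. Every union of centers, with its reduced structure, is seminormal \cite{Ambro03}, \cite{Ambro11}.
\item[(b)] If a seminormal ring $A$ is a subring of a reduced ring $B$, and $t \in B$ satisfies $t^2, t^3 \in A$, then $t \in A$ \cite{Swan}.
\end{itemize}

\begin{theorem}[{\cite[Theorem 6.11]{ST}}]
If $x \in X$ is a closed point with $\edim \O_{X,x} = n$, then at most $\binom{n}{d}$ log canonical centers of dimension $d$ pass through $x$.
\end{theorem}

\begin{proof}
Let $I$ and $I'$ be the ideals in $R = \O_{X,x}$ of two unions of centers through $x$. The ring $A = R/(I \cap I')$ is seminormal by (a), and it consists of the pairs in $R/I \times R/I'$ that agree modulo $I + I'$. If $f^2 \in I + I'$, then $t = (f,0)$ satisfies $t^2, t^3 \in A$. By (b) we get $t \in A$, that is, $f \in I + I'$. So $I + I'$ is radical, and by (a) it is again the ideal of a union of centers. The primes of the centers through $x$ therefore form a radical system, and Theorem \ref{ThmMain} applies to those of dimension $d$.
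\end{proof}

\end{document}
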